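\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate,1]{label=(\roman*),leftmargin=2.8em}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{Theorem}[definition]{Theorem}
\newtheorem{Proposition}[definition]{Proposition}
\newtheorem{Lemma}[definition]{Lemma}
\newtheorem{Corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\tma}{\tilde{\measuredangle}}
\newcommand{\eps}{\varepsilon}

\title{The splitting theorem for Lorentzian length spaces\\ without global hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly when a connected Lorentzian length space with non-negative timelike curvature and a complete timelike line splits as $\R\times S$ with $S$ complete. Besides strong causality, two weak completeness conditions are necessary and sufficient. The curvature bound is only assumed locally, and neither global hyperbolicity, local compactness, regularity nor prolongation of geodesics is required. In particular, the splitting holds for all such spaces that are globally hyperbolic, and for all locally compact ones with the timelike completeness (TC) property. The latter case settles a problem posed by Beran, Ohanyan, Rott and Solis. The proof rests on an existence theorem for maximisers which needs no compactness, and on a Toponogov globalisation theorem which holds wherever the time separation is finite.
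\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

By a theorem of Toponogov \cite{Top}, a complete Riemannian manifold of non-negative sectional curvature that contains a line is a product $\R\times S$. Smoothness plays no role here: Milka \cite{Mil} proved the same for locally compact Alexandrov spaces, and Mitsuishi \cite{Mit} treated infinite dimensional ones. In positive signature, the line and the curvature bound thus have to be supplemented by completeness only.

Lorentzian geometry offers two substitutes for completeness, global hyperbolicity and timelike geodesic completeness, and neither implies the other. Beem, Ehrlich, Markvorsen and Galloway \cite{BEMG} proved the splitting theorem for globally hyperbolic spacetimes under a bound on the timelike sectional curvature. Under a Ricci bound, Eschenburg \cite{Esc} obtained it assuming both conditions, Galloway \cite{Gal} assuming only the first, and Newman \cite{New} assuming only the second (see also \cite{GH}).

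For the Lorentzian length spaces of Kunzinger and S\"amann \cite{KS}, the theorem is due to Beran, Ohanyan, Rott and Solis.

\begin{Theorem}[{\cite[Thm.\ 1.4]{BORS}}]\label{thm:BORS}
Suppose that a connected Lorentzian length space $X$ contains a complete timelike line and has global non-negative timelike curvature. Suppose further that $X$ is globally hyperbolic and regularly localisable, that its metric is proper, and that it has the timelike geodesic prolongation property. Then $X$ is the image of a Lorentzian product $\R\times S$ under a $\tau$- and $\le$-preserving homeomorphism, with $S$ proper, strictly intrinsic and of Alexandrov curvature $\ge0$.
\end{Theorem}

Beran, Harvey, Napper and Rott \cite{BHNR} then proved a Toponogov globalisation theorem for connected, globally hyperbolic, regular Lorentzian length spaces with a time function, and used it to replace the global curvature bound in Theorem \ref{thm:BORS} by a local one. To our knowledge, this is the most general splitting theorem available under a lower bound on the timelike curvature. Beran, Harvey and S\"amann \cite{BHS} have since shown that such bounds imply regularity under mild causality assumptions. Related recent results are a splitting theorem under upper curvature bounds \cite{BBC} and an almost-splitting theorem for smooth globally hyperbolic spacetimes \cite{GGM}.

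The remaining hypotheses are restrictive. Prolongation of geodesics already fails in $\R\times[0,1]$, and in the product of $\R$ with the surface of a cube. Properness excludes infinite dimensional factors. Moreover, the synthetic counterpart of Newman's theorem, in which the timelike completeness (TC) property replaces global hyperbolicity, was left as a problem in \cite[Sec.\ 6]{BORS}.

We remove all of these hypotheses. We call a space \emph{boundedly timelike complete} if timelike maximisers of finite length that stay in a causal diamond have endpoints. This is implied both by global hyperbolicity and by the (TC) property. We call it \emph{locally chronologically complete} if $\ll$-monotone sequences in small neighbourhoods converge, which is the case whenever the underlying metric is locally complete. Throughout, curvature bounds are understood locally.

\begin{Theorem}[Splitting]\label{thm:main}
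Let $(X,d,\ll,\le,\tau)$ be a connected Lorentzian length space with non-negative timelike curvature that contains a complete timelike line $\gamma$. Then the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $X$ is strongly causal, locally chronologically complete and boundedly timelike complete.
\item There are a complete length space $S$ of Alexandrov curvature $\ge0$ and a $\tau$-preserving homeomorphism $\Phi:\R\times S\to X$.
\end{enumerate}
In this case $X$ has the (TC) property, and $\Phi$ can be chosen such that $\gamma=\Phi(\cdot,\xi_0)$ for some $\xi_0\in S$ and such that $\Phi(s,\xi)\le\Phi(t,\zeta)$ if and only if $\xi$ and $\zeta$ are joined by a curve of length at most $t-s$.
\end{Theorem}

For locally compact spaces, even strong causality need not be assumed.

\begin{Corollary}[Globally hyperbolic or timelike complete spaces]\label{cor:main}
Let $X$ be a connected Lorentzian length space with non-negative timelike curvature that contains a complete timelike line. Suppose that $X$ is globally hyperbolic, or that $X$ is locally compact and has the (TC) property. Then the conclusion of Theorem \ref{thm:BORS} holds, and $X$ is globally hyperbolic.
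\end{Corollary}

Timelike completeness alone does not make a local curvature bound global. The universal cover of anti-de Sitter space is timelike complete and has non-negative timelike curvature, but some of its points have infinite time separation, and some timelike related points are not joined by any maximiser. We show that comparison nevertheless holds in every diamond of finite time separation. Write $|xy|:=\max\{\tau(x,y),\tau(y,x)\}$.

\begin{Theorem}[Globalisation]\label{thm:glob}
Let $X$ be a Lorentzian length space with non-negative timelike curvature that satisfies (a), and let $\tau(p,q)<\infty$. Then $\tau$ is finite and continuous on $I^+(p)\times I^-(q)$. Moreover, for every point $z$ and every $\tau$-arclength parametrised timelike maximiser $\sigma$ in $I(p,q)$, the function $s\mapsto|z\sigma(s)|^2-s^2$ is convex on the set where $|z\sigma(s)|>0$.
\end{Theorem}

Our proof adapts three ideas from Alexandrov geometry. The first is Plaut's construction of geodesics in spaces that are not locally compact \cite{Pla}. The second is the cat's cradle construction \cite{AKP,LS}, which was brought to Lorentzian signature in \cite{BHNR}. The third, due to Petrunin \cite{Pet}, is to globalise along a single geodesic. The main additional difficulty is that almost maximising curves can degenerate to null curves, and we have neither limit curves nor a time function to control this. Our substitute is a trapping estimate, Proposition \ref{prop:trap}.

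Section \ref{sec:basic} contains the definitions and the local comparison estimates. In Section \ref{sec:exist} we construct maximisers, and in Section \ref{sec:glob} we prove Theorem \ref{thm:glob}. Section \ref{sec:lines} treats the Busemann function and shows that every point lies on a line parallel to $\gamma$. Theorem \ref{thm:main} and Corollary \ref{cor:main} are proven in Section \ref{sec:proof}, and Section \ref{sec:outlook} gives an application and discusses the hypotheses.

\subsection*{Notation and conventions}

We write $\bar\tau$ for the time separation of the Minkowski plane $\R^{1,1}$, whose first coordinate is time. We set $I(x,y)=I^+(x)\cap I^-(y)$, $J(x,y)=J^+(x)\cap J^-(y)$ and $I(\gamma)=I^+(\gamma)\cap I^-(\gamma)$. A function on a subset of $\R$ is \emph{convex} if the convexity inequality holds for any three points of that subset, which need not be an interval. The \emph{dual} of a statement is obtained by reversing the time orientation; all our hypotheses are self-dual.

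\section{Basic theory and local comparison}\label{sec:basic}

\subsection{Lorentzian length spaces and timelike curvature bounds}

We use the definitions of \cite{KS} in the form given in \cite[Sec.\ 2]{BORS}. Thus $(X,d)$ is a metric space, $\le$ is a preorder, and $\tau:X\times X\to[0,\infty]$ is lower semicontinuous. We have $\tau(x,y)>0$ if and only if $x\ll y$, which implies $x\le y$. The reverse triangle inequality $\tau(x,z)\ge\tau(x,y)+\tau(y,z)$ holds for $x\le y\le z$. Causal and timelike curves are locally Lipschitz, and the $\tau$-length of a causal curve is the infimum of the sums of time separations over its partitions. A \emph{Lorentzian length space} has the following further properties.
\begin{enumerate}[label=(L\arabic*)]
\item The sets $I^\pm(x)$ are non-empty. Distinct points $x\le y$ are joined by a causal curve, and by a timelike one if $x\ll y$. The supremum of the $\tau$-lengths of the causal curves from $x$ to $y$ is $\tau(x,y)$.
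\item Every point has a neighbourhood $\Omega$ such that causal curves in $\Omega$ have uniformly bounded $d$-length and distinct points $x\le y$ of $\Omega$ are joined by a causal curve in $\Omega$.
\item Every point has an open neighbourhood on which the relation of being equal or joined by a causal curve within that neighbourhood is closed.
\end{enumerate}
The space is \emph{strongly causal} if the timelike diamonds generate its topology. The diamonds containing a point then form a neighbourhood base at that point. It is \emph{globally hyperbolic} if causal diamonds are compact and the causal curves in any compact set have bounded $d$-length. This implies strong causality \cite[Thm.\ 3.26]{KS}, and hence local compactness.

The \emph{Lorentzian product} $\R\times S$ over a metric space $(S,d_S)$ carries the product topology. In it, $(s,\xi)\le(t,\zeta)$ means $t-s\ge d_S(\xi,\zeta)$, and the time separation of such a pair is $\sqrt{(t-s)^2-d_S(\xi,\zeta)^2}$. Products are strongly causal \cite[Prop.\ 3.3]{BORS}.

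\begin{definition}[Non-negative timelike curvature]
$X$ has \emph{non-negative timelike curvature} if it is covered by open sets $V$, called \emph{comparison neighbourhoods}, with the following properties.
\begin{enumerate}[label=(C\arabic*)]
\item $\tau$ is finite and continuous on $V\times V$.
\item Any $x\ll y$ in $V$ are joined by a maximising causal curve in $V$.
\item If $p,q$ lie on a triangle in $V$ with pairwise timelike related vertices and maximising sides, then $\tau(p,q)\le\bar\tau(\bar p,\bar q)$. Here $\bar p,\bar q$ lie on the triangle in $\R^{1,1}$ with the same side lengths, at the same time separations from the ends of their sides as $p,q$.
\end{enumerate}
The bound is \emph{global} if one can take $V=X$.
\end{definition}

From now on, $X$ is a Lorentzian length space with non-negative timelike curvature. By (C1) and the reverse triangle inequality, $\tau(x,x)=0$ for all $x$.

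\begin{definition}[Segments and lines]
A \emph{segment} is a continuous curve $\sigma:I\to X$ with $\tau(\sigma(s),\sigma(t))=t-s$ for all $s\le t$ in the interval $I$. Its \emph{length} is the length of $I$. A \emph{complete timelike line} is a segment defined on $\R$.
\end{definition}

Segments are precisely the $\tau$-arclength parametrisations of timelike maximisers. Indeed, a segment is locally $d$-rectifiable by (L2), so it has a locally Lipschitz parametrisation. Conversely, the $\tau$-arclength of a timelike maximiser is continuous by (C1). Note that the concatenation of two segments is a segment as soon as its total length equals the time separation of its endpoints.

\subsection{Completeness conditions}

Following \cite{GKS,BORS}, we say that $X$ has the \emph{(TC) property} if every future or past directed timelike geodesic $[a,b)\to X$ without a limit at $b$ has infinite $\tau$-length.

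\begin{definition}[Completeness]\label{def:complete}
$X$ is \emph{boundedly timelike complete} if every segment of finite length that is contained in a causal diamond has limits at both ends of its domain. $X$ is \emph{locally chronologically complete} if every point has a neighbourhood such that each $\ll$-increasing or $\ll$-decreasing sequence in that neighbourhood converges in $X$.
\end{definition}

The second notion is a local form of the chronological completeness considered in \cite[App.\ A]{OS}.

\begin{Lemma}[Sufficient conditions]\label{lem:suff}
\leavevmode
\begin{enumerate}
\item If $X$ is globally hyperbolic or has the (TC) property, it is boundedly timelike complete.
\item If $(X,d)$ is locally complete, then $X$ is locally chronologically complete.
\item If $X$ is locally compact, then it is strongly causal.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) The case of the (TC) property is clear. In a globally hyperbolic space, a segment in a causal diamond has finite $d$-length and lies in a compact set, so it has limits at its ends.

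(ii) By (L2), a monotone sequence in $\Omega$ satisfies $\sum_n d(x_n,x_{n+1})<\infty$.

(iii) Let $c$ be a timelike curve with $c(0)=x$. Let $r>0$ be so small that the closed $r$-ball about $x$ is compact and lies in an open set $V\subset\Omega$ satisfying (C1). We claim that one of the diamonds $I(c(-1/n),c(1/n))$ lies in this ball.

Otherwise, by (L1), for large $n$ these diamonds contain points $y_n$ with $d(x,y_n)=r$. Let $y$ be an accumulation point of the $y_n$. For $v\in V$ we have $\tau(v,c(-1/n))\le\tau(v,y_n)\le\tau(v,c(1/n))$, so $\tau(v,y)=\tau(v,x)$. Thus $I^-(x)\cap V=I^-(y)\cap V$. Both $x$ and $y$ lie in the closure of this set, and in the timelike future of each of its points. We can therefore choose $v_1\ll v_2\ll\cdots$ in it, alternately within distance $r/3$ of $x$ and of $y$. This contradicts (L2).
\end{proof}

\subsection{Convexity, angles and hinges}

\emph{From here to the end of Section \ref{sec:lines} we assume that $X$ satisfies condition (a) of Theorem \ref{thm:main}.}

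Call an open set $U$ \emph{small} if it is causally convex, its closure lies in a comparison neighbourhood, and all $\ll$-monotone sequences in $U$ converge. Small sets form a base of the topology. Since $\tau$ is continuous on $\overline U\times\overline U$, the limit of an increasing sequence in $U$ lies in the timelike future of all its terms, and dually.

The next lemma is a form of the regularity result of \cite{BHS}. We include the short proof.

\begin{Lemma}[Local segments]\label{lem:reg}
Any two points $x\ll y$ of a small set $U$ are joined by a segment.
\end{Lemma}
\begin{proof}
Take a maximiser from $x$ to $y$. It suffices to show that the continuous function $\tau(x,\cdot)$ is injective on its image, for the inverse is then a segment. So let $u\le v$ lie on the maximiser with $\tau(x,u)=\tau(x,v)$. As $\tau(x,u)+\tau(v,y)>0$, we may assume by duality that $x\ll u$. For $q\in U\cap I^+(v)$, comparison in the triangle $x,v,q$ gives $\tau(u,q)\le\tau(v,q)$, because $\bar u=\bar v$.

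Fix $q_1\in U\cap I^+(v)$ and let $q_0\in I(u,q_1)$. On a timelike curve from $q_0$ to $q_1$, the continuous function $\tau(v,\cdot)$ is at each point either zero or at least $\tau(u,q_0)>0$. It is positive at $q_1$, hence also at $q_0$. Since also $I^-(u)\subset I^-(v)$, the point $v$ lies in arbitrarily small diamonds about $u$. Thus $u=v$.
\end{proof}

\begin{Lemma}[Intermediate points]\label{lem:inter}
Let $0<\tau(x,z)<\infty$ and $\eps>0$. There is a chain $x=v_0\le\dots\le v_N=z$, with consecutive points in a common small set, such that $\sum_i\tau(v_i,v_{i+1})>\tau(x,z)-\eps$. For $0<a<\tau(x,z)$ there is $y\in I(x,z)$ with $\tau(x,y)\ge a$ and $\tau(y,z)\ge\tau(x,z)-a-\eps$.
\end{Lemma}
\begin{proof}
For the chain, subdivide an almost maximising curve. For the second claim we may assume $\eps<\tau(x,z)-a$. Join those $v_i,v_{i+1}$ that are timelike related by segments, and let $y$ be a point at which their total length reaches $a$.
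\end{proof}

In $\R^{1,1}$, the Minkowski square of the vector from a point to a unit speed timelike line differs from $s^2$ by an affine function of the parameter $s$. Hence (C3) implies, for a point $z$ and a segment $\sigma$ in a small set, that
\begin{equation}\label{eq:conv}
s\mapsto|z\sigma(s)|^2-s^2\quad\text{is convex on }\{s:|z\sigma(s)|>0\}.
\end{equation}

\begin{definition}[Tame pairs]
Let $p$ be a point and $\sigma$ a segment. The pair $(p,\sigma)$ is \emph{tame} if $f(s)=\tau(p,\sigma(s))$ is finite and continuous and $f(s)^2-s^2$ is convex on the interval $\{f>0\}$. Tameness of $(\sigma,p)$ is defined dually.
\end{definition}

Tameness is a local property in the parameter $s$, and all pairs in a small set are tame. Note that $f$ is always non-decreasing and lower semicontinuous, hence continuous from the left.

For $w\ll x\ll z$ with $\tau(w,z)<\infty$, the \emph{comparison angle} $\tma_x(w,z)\ge0$ is defined by
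\[
\tau(w,z)^2=\tau(w,x)^2+\tau(x,z)^2+2\tau(w,x)\tau(x,z)\cosh\tma_x(w,z).
\]
If $\beta$ is a segment starting at $\beta(0)=x$ and $(w,\beta)$ is tame, then
\begin{equation}\label{eq:mono}
t\mapsto\tma_x(w,\beta(t))\quad\text{is non-decreasing},
\end{equation}
since $2\tau(w,x)\cosh\tma_x(w,\beta(t))$ is a difference quotient of a convex function. Put
\[
Q_\theta(a,s):=a^2+s^2-2as\cosh\theta=(s-ae^{\theta})(s-ae^{-\theta}).
\]
Let $\eta$ be a segment in a small set $U$ that passes through $w=\eta(-c)$ and $x=\eta(0)$, where $c>0$. Let $z\in U\cap I^+(x)$ and $\theta\ge\tma_x(w,z)$. Applying \eqref{eq:conv} to the parameters $-c,0,s$, we obtain
\begin{equation}\label{eq:extra}
|z\eta(s)|^2\ge Q_\theta(\tau(x,z),s)\qquad\text{whenever $s>0$ and $|z\eta(s)|>0$.}
\end{equation}

\begin{definition}[Hinges]
A \emph{hinge} is a pair of segments $\alpha:[-a,0]\to X$ and $\beta:[0,b]\to X$ with $a,b>0$ and $\alpha(0)=\beta(0)=x$. Its \emph{length} is $a+b$. Its \emph{angle} is $\theta=\lim_{s,t\downarrow0}\tma_x(\alpha(-s),\beta(t))$, which exists and is finite by \eqref{eq:mono} and its dual. Its \emph{model length} is $M=(a^2+b^2+2ab\cosh\theta)^{1/2}$. The hinge \emph{fails} if $\tau(\alpha(-a),\beta(b))<M$.
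\end{definition}

\begin{Lemma}[Hinge comparison and first variation]\label{lem:hinge}
Let $(\alpha,\beta)$ be a hinge as above.
\begin{enumerate}
\item If $(\alpha(-a),\beta)$ and all the pairs $(\alpha,\beta(t))$ are tame, the hinge does not fail. In particular, no hinge in a small set fails.
\item If $\beta$ extends as a segment to small negative parameters, then
\[
\tau(\alpha(-a),\beta(-t))\ge a-t\cosh\theta-o(t)\qquad\text{as }t\downarrow0.
\]
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) By \eqref{eq:mono} and its dual, $\tma_x(\alpha(-a),\beta(b))\ge\theta$.

(ii) Fix small $s,t'>0$ and let $\theta'=\tma_x(\alpha(-s),\beta(t'))$. For small $t$, the dual of \eqref{eq:extra} gives $\tau(\alpha(-s),\beta(-t))^2\ge Q_{\theta'}(s,t)$. Taking the square root and adding $a-s$ yields the claim with $\theta'$ in place of $\theta$. Now let $s,t'\to0$.
\end{proof}

\subsection{The trapping estimate}

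We start from a version of the four-point condition of \cite{BKR}, which we derive directly from \eqref{eq:conv}.

\begin{Lemma}[Four-point estimate]\label{lem:four}
Let $w,x,y,z$ lie in a small set, with $w\ll x\ll y$ and $x\ll z$. Then
\[
\tau(z,y)\ge\tau(x,y)-\tau(x,z)\,e^{\tma_x(w,z)+\tma_x(w,y)}.
\]
\end{Lemma}
\begin{proof}
By continuity we may move $x$ slightly towards $w$ along a segment. So we can assume that $x=\eta(0)$ and $w=\eta(-c)$ for a segment $\eta:[-c,s_1]\to X$ in the small set, with $s_1>0$. Put $a=\tau(x,z)$ and $b=\tau(x,y)$. We may assume that the right hand side is positive. Choose $\varphi>\tma_x(w,z)$ and $\psi>\tma_x(w,y)$ with $ae^{\varphi+\psi}<b$, and let $\beta$ be a segment from $x=\beta(0)$ to $z$.

For small $t>0$, the set of $s$ with $\beta(t)\ll\eta(s)$ is an interval $(s_*,s_1]$. On it, $\tau(\beta(t),\eta(s))^2\ge Q_\varphi(t,s)$ by \eqref{eq:mono} and \eqref{eq:extra}. Letting $s\downarrow s_*$ gives $Q_\varphi(t,s_*)\le0$, so $s_*\le te^\varphi$. We may therefore take $s=\lambda t$, where $\lambda:=\cosh\varphi+\sinh\varphi\coth\psi>e^\varphi$. Using \eqref{eq:extra} for $y$ as well, we find
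\begin{align*}
\tau(\beta(t),y)&\ge\sqrt{Q_\varphi(t,\lambda t)}+\sqrt{Q_\psi(b,\lambda t)}
=t\,\frac{\sinh\varphi}{\sinh\psi}+b-\lambda t\cosh\psi+o(t)\\
&=b-t\cosh(\varphi+\psi)+o(t).
\end{align*}
As $(\beta,y)$ is tame, it follows that $\tau(\beta(t),y)^2\ge Q_{\varphi+\psi}(t,b)\ge(b-te^{\varphi+\psi})^2$ for as long as $\beta(t)\ll y$. The last expression is bounded away from zero on $[0,a]$, so by continuity the inequality holds up to $t=a$. Finally, let $\varphi$ and $\psi$ decrease to the comparison angles.
\end{proof}

For $w\le x\le z$ with $\tau(w,z)<\infty$, define the \emph{excess}
\[
E(w,x,z):=\tau(w,z)-\tau(w,x)-\tau(x,z)\ge0.
\]
If $c=\tau(w,x)>0$, write $a=\tau(x,z)$ and $E=E(w,x,z)$, and put
\begin{equation}\label{eq:rho}
\kappa:=E\Big(1+\frac{2a+E}{2c}\Big),\qquad\rho_{w,x}(z):=a+\kappa+\sqrt{2a\kappa+\kappa^2}.
\end{equation}
This is a continuous increasing function of $a$ and $E$, it equals $a$ if $E=0$, and it is at most $\tau(w,z)^2/c$. For $a>0$ we have $a+\kappa=a\cosh\tma_x(w,z)$, and hence
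\[
ae^{\pm\tma_x(w,z)}=a+\kappa\pm\sqrt{2a\kappa+\kappa^2}.
\]
The point of the next result is that $z$ is not assumed to be close to $x$.

\begin{Proposition}[Trapping]\label{prop:trap}
Let $w\ll x\ll y$ lie in a small set $U$, and let $z\in J^+(x)$ satisfy $\tau(w,z)<\infty$. If
$\rho_{w,x}(z)<\tau(x,y)e^{-\tma_x(w,y)}$,
then $z\ll y$. In particular, $z\in U$.
\end{Proposition}
\begin{proof}
We may assume $z\ne x$. By Lemma \ref{lem:four} and continuity, every $z'\in U\cap J^+(x)$ satisfies
\[
\tau(z',y)\ge\tau(x,y)-e^{\tma_x(w,y)}\rho_{w,x}(z').
\]
Take a causal curve from $x$ to $z$ of $\tau$-length at least $\tau(x,z)-\eps$. Each of its points $z'$ has $\tau(x,z')\le\tau(x,z)$ and $E(w,x,z')\le E(w,x,z)+\eps$. For small $\eps$ there is therefore $\delta>0$ such that $\tau(z',y)\ge\delta$ at all points $z'$ of the curve that lie in $U$.

The set of parameters at which the curve lies in $I^-(y)$ is open and non-empty. The corresponding points lie in $U$ by causal convexity. So the set is also closed, because $\tau$ is continuous on $\overline U\times\overline U$.
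\end{proof}

\begin{Corollary}[Consequences of trapping]\label{cor:trap}
Let $U$ be small and $x\in U$.
\begin{enumerate}
\item Let $w\ll x\ll y$ in $U$, $z\ge x$ and $\delta>0$. Suppose that $\tau(w,x)\ge\delta$ and $\tau(x,z)+\delta\le\tau(x,y)\le\ell$, and that $E(w,x,y)$ and $E(w,x,z)$ are at most $\delta^3/(100\ell^2)$. Then $z\ll y$.
\item Let $\eta$ be a segment ending at $\eta(0)=x$, and let $z_n\ge x$. If there is $K$ such that $\limsup_n\tau(\eta(-c),z_n)\le Kc$ for all small $c>0$, then $z_n\to x$.
\item Let $w_k\in U$ satisfy $\inf_k\tau(w_k,x)>0$, and let $0<a_0<a_*$. For each $a\in(a_0,a_*)$ let $m_n(a)$ be a sequence that eventually lies in $U$, such that $\tau(x,m_n(a))\to a$ and $E(w_k,x,m_n(a))\to0$ as $k,n\to\infty$. Then there are $a_j\downarrow a_0$ and $n_j\to\infty$ such that $m_{n_j}(a_j)$ converges to a point $m\in U$. Moreover $\tau(x,m)=a_0$, and for each $j$ we have $m\ll m_n(a_j)$ for all large $n$.
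\end{enumerate}
\end{Corollary}
\begin{proof}
(i) For both $y$ and $z$, the number $\kappa$ in \eqref{eq:rho} is at most $\delta^2/(40\ell)$. The square root in \eqref{eq:rho} is thus at most $\sqrt{3\ell\kappa}<0.3\,\delta$. Hence
\[
\rho_{w,x}(z)<\tau(x,z)+\delta/2\le\tau(x,y)-\delta/2<\tau(x,y)e^{-\tma_x(w,y)}.
\]

(ii) Let $y\in U\cap I^+(x)$. The angle $\tma_x(\eta(-c),y)$ stays bounded as $c\downarrow0$ by the dual of \eqref{eq:mono}, whereas $\limsup_n\rho_{\eta(-c),x}(z_n)\le K^2c$. Taking $c$ small, we get $x\le z_n\ll y$ for large $n$. Strong causality gives $z_n\to x$.

(iii) By (i), for $a<a'$ there is $N(a,a')$ such that $m_n(a)\ll m_{n'}(a')$ for all $n,n'\ge N(a,a')$. Let $a_j$ decrease strictly to $a_0$. Choose $n_j\ge j$ so large that $n_j\ge N(a_{j+1},a_j)$, $n_j\ge N(a_j,a_{j-1})$ for $j>1$, $m_{n_j}(a_j)\in U$ and $|\tau(x,m_{n_j}(a_j))-a_j|<1/j$. Then $m_{n_j}(a_j)$ is $\ll$-decreasing, so it has a limit $m$, and $\tau(x,m)=a_0$. We have $m\ll m_{n_{j+1}}(a_{j+1})\ll m_n(a_j)$ for large $n$, and $m\in U$ by causal convexity.
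\end{proof}

\section{Existence of maximisers}\label{sec:exist}

The first result of this section replaces both the limit curve theorem and geodesic prolongation: a segment can be continued towards any sequence at which it is asymptotically aimed. It is the only place where bounded timelike completeness enters.

\begin{Proposition}[Continuation of segments]\label{prop:cont}
Let $\alpha:[0,c]\to X$ be a segment with $c>0$, and let $z_n\in J(\alpha(c),q)$ for some $q\in X$. Suppose that
\[
\tau(\alpha(0),z_n)\to T<\infty\quad\text{and}\quad\tau(\alpha(c),z_n)\to T-c.
\]
Then $z_n$ converges, and $\alpha$ extends to a segment on $[0,T]$ that ends at $\lim z_n$. If $\tilde\alpha$ is any segment on $[0,T]$ extending $\alpha$ with $\tilde\alpha(T)\le q$, then $z_n\to\tilde\alpha(T)$.
\end{Proposition}
\begin{proof}
The last claim follows from the first by interlacing $z_n$ with the constant sequence $\tilde\alpha(T)$.

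Call a segment $\beta:[0,\ell)\to X$ with $c\le\ell\le T$ \emph{admissible} if it agrees with $\alpha$ on $[0,c)$ and $\tau(\beta(s),z_n)\to T-s$ for all $s<\ell$. By the reverse triangle inequality, $\alpha|_{[0,c)}$ is admissible. By Zorn's lemma there is an admissible $\beta$ without proper admissible extensions. It lies in $J(\alpha(0),q)$, so it has a limit $v$ at $\ell$.

Setting $\beta(\ell)=v$ gives a segment on $[0,\ell]$. Indeed, $\tau(\beta(s),v)\le\ell-s$ by lower semicontinuity, and the opposite inequality follows from continuity of $\tau$ near $v$ and the reverse triangle inequality. Choose a small set $U\ni v$ and $s_0<s_1<\ell$ with $\beta(s_0)\in U$.

Say that a sequence $m_n$ has \emph{level} $t\ge\ell$ if $\tau(\beta(s),m_n)\to t-s$ for all $s<\ell$. Then $\rho_{\beta(s_0),\beta(s)}(m_n)\to t-s$ for $s_0<s<\ell$. On the other hand, for $y\in U\cap I^+(v)$ the quantity $\tau(\beta(s),y)\exp(-\tma_{\beta(s)}(\beta(s_0),y))$ has a positive limit as $s\uparrow\ell$. Proposition \ref{prop:trap}, applied at $\beta(s)$ with $s$ close to $\ell$, therefore shows:
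\begin{itemize}
\item[$(*)$] For each $y\in U\cap I^+(v)$ there is $r>0$ such that every sequence of level $t\in[\ell,\ell+r]$ eventually lies in $I^-(y)$.
\end{itemize}
If $\ell=T$, then $z_n$ has level $\ell$. So it eventually lies in each diamond $I(\beta(s),y)$ with $s<\ell$ and $y\in U\cap I^+(v)$. Thus $z_n\to v$, and we are done.

Suppose that $\ell<T$. Fix $y$ and $r$ as in $(*)$ with $\ell+r<T$. Let $u_n\uparrow\ell$ so slowly that $\tau(\beta(u_n),z_n)\to T-\ell$. For large $n$ and all $t\in(\ell,\ell+r)$, Lemma \ref{lem:inter} provides points $m_n(t)\ll z_n$ with
\[
\tau(\beta(u_n),m_n(t))\ge t-\ell,\qquad\liminf_n\tau(m_n(t),z_n)\ge T-t.
\]
By the reverse triangle inequality, $m_n(t)$ has level $t$. So it eventually lies in $I(\beta(s_1),y)\subset U$.

Put $t_*=\ell+r/2$ and apply Corollary \ref{cor:trap}(iii) with $w_k=\beta(s_0)$, $x=\beta(s_1)$ and $a=t-s_1$. We obtain $t_j\downarrow t_*$ and a point $m=\lim_j m_{n_j}(t_j)\in U$ with $m\ll m_n(t_j)$ for each $j$ and large $n$. Consequently
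\[
\tau(v,m)\ge t_*-\ell,\qquad\liminf_n\tau(m,z_n)\ge T-t_*.
\]
Since $\tau(\beta(0),z_n)\to T$, the second inequality gives $\tau(\beta(0),m)\le t_*$. The first gives $\tau(\beta(0),m)\ge\ell+\tau(v,m)\ge t_*$. So equality holds throughout, and $\beta$ followed by a segment from $v$ to $m$ is a segment on $[0,t_*]$. By the reverse triangle inequality its restriction to $[0,t_*)$ is admissible, contradicting the choice of $\beta$.
\end{proof}

To start the continuation we need a short segment that is aimed exactly at the target. We find one after moving the initial point slightly, as in Plaut's theorem \cite{Pla}. It will be important to allow weighted targets.

\begin{Theorem}[Existence of segments]\label{thm:exist}
Let $\tau(p,q)<\infty$, $Z\subset J^-(q)$ and $h:Z\to[0,\infty)$. Put
\[
F(x):=\sup_{z\in Z}\big(\tau(x,z)-h(z)\big),
\]
and suppose that $0<\mu<F(p)$. Then there are a point $p'\gg p$ with $F(p')>\mu$, a convergent sequence $z_n\in Z$ with $\tau(p',z_n)-h(z_n)\to F(p')$, and a segment from $p'$ to $\lim z_n$ of length $\lim\tau(p',z_n)$.
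\end{Theorem}
\begin{proof}
Let $W=\{x\ge p:F(x)>\mu\}$, on which $F\le\tau(p,q)$. If $p\le x\le y$ and $y\in W$, then $F(x)\ge\tau(x,y)+F(y)$. So $W$ is causally convex, and the defect
\[
\Delta(x,y):=F(x)-F(y)-\tau(x,y)
\]
is non-negative for $x\le y$ in $W$. For $x\le y\le z$ in $W$ we have
\begin{equation}\label{eq:defect}
E(x,y,z)=\Delta(x,y)+\Delta(y,z)-\Delta(x,z).
\end{equation}
Applying Lemma \ref{lem:inter} to an almost optimal $z\in Z$ gives:
\begin{itemize}
\item[$(**)$] For $x\in W$, $0<a<F(x)-\mu$ and $\eps>0$ there is $y\in W$ with $\tau(x,y)\ge a$ and $F(x)-F(y)\le a+\eps$. In particular, $\tau(x,y)\le a+\eps$ and $\Delta(x,y)\le\eps$.
\end{itemize}

\emph{Step 1: a pair with small relative defect.} Use $(**)$ at $p$ with some $a$ and $\eps=10^{-6}a$. Join $p$ to the resulting point by a chain as in Lemma \ref{lem:inter} with $\sum\tau(v_i,v_{i+1})\ge a-\eps$. Then $\sum\Delta(v_i,v_{i+1})\le2\eps$. Hence some consecutive points $x_0\ll y_0$ of the chain satisfy $\Delta(x_0,y_0)\le5\cdot10^{-6}\ell$, where $\ell:=\tau(x_0,y_0)$. They lie in $W$ and in a common small set $U$.

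\emph{Step 2: a pair with zero defect.} Put $\delta_k=2^{-k}\ell/10$ and $\eps_k=\delta_k^3/(200\ell^2)$, so that $\Delta(x_0,y_0)\le\eps_0$. We construct points $x_k\ll x_{k+1}\ll y_{k+1}\ll y_k$ such that
\[
\Delta(x_k,y_k)\le\eps_k,\qquad \ell\ge\ell_k:=\tau(x_k,y_k)\ge\ell-3\sum_{j<k}\delta_j>\tfrac25\ell .
\]
Given $x_k$ and $y_k$, let $x_{k+1}$ be the point on a segment between them with $\tau(x_k,x_{k+1})=\delta_k$. By \eqref{eq:defect}, $\Delta(x_k,x_{k+1})\le\eps_k$. We have $F(x_{k+1})-\mu>\tau(x_{k+1},y_k)=\ell_k-\delta_k$. So we may obtain $y_{k+1}$ from $(**)$ at $x_{k+1}$, with $a=\ell_k-3\delta_k$ and $\eps=\eps_{k+1}$. Then
\[
\ell_{k+1}+\delta_k\le\tau(x_{k+1},y_k),\qquad E(x_k,x_{k+1},y_k)=0,\qquad E(x_k,x_{k+1},y_{k+1})\le2\eps_k .
\]
Corollary \ref{cor:trap}(i) gives $y_{k+1}\ll y_k$, which completes the construction.

The two sequences are monotone and lie in $U$, so $x_k\to p'$ and $y_k\to y$, with $\tau(p',y)=\lim\ell_k>0$. Thus $x_k\ll p'\ll y\ll y_k$ for all $k$, and $p',y\in U\cap W$. Moreover, $F(p')-F(y)\le F(x_k)-F(y_k)\le\ell_k+\eps_k$. Hence $\Delta(p',y)=0$.

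\emph{Step 3: continuation.} Choose $z_n\in Z\cap I^+(y)$ such that $\tau(y,z_n)-h(z_n)\to F(y)$ and the bounded sequence $\tau(y,z_n)$ converges. Then
\[
\tau(p',y)+\tau(y,z_n)\le\tau(p',z_n)\le F(p')+h(z_n)=\tau(p',y)+\tau(y,z_n)+o(1).
\]
Now apply Proposition \ref{prop:cont} to a segment from $p'$ to $y$.
\end{proof}

\begin{Corollary}[Almost maximal segments and monotone sequences]\label{cor:exist}
Let $\tau(p,q)<\infty$.
\begin{enumerate}
\item For $0<a<\tau(p,q)$ there is a segment of length $a$ in $I^+(p)$ that ends at $q$.
\item Every $\ll$-increasing sequence in $I(p,q)$ has a convergent subsequence.
\end{enumerate}
\end{Corollary}
\begin{proof}
For (i), take $Z=\{q\}$, $h=0$ and $\mu=a$. For (ii), let $Z$ be the set of terms of the sequence and $h=0$. The supremum $F(p')>0$ is not attained, so the convergent sequence given by Theorem \ref{thm:exist} contains terms of arbitrarily large index.
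\end{proof}

\section{Globalisation}\label{sec:glob}

We will show that a pair that is not tame produces a failing hinge, and that a failing hinge produces a shorter pair that is not tame. Trapping keeps this process close to one fixed segment, so that it ends up in a small set.

\subsection{Bad pairs and failing hinges}

\begin{Lemma}[Non-tame pairs produce failing hinges]\label{lem:A}
Let $\sigma:[s_1,s_2]\to X$ be a segment. Suppose that $f(s)=\tau(p,\sigma(s))$ is finite and that $(p,\sigma)$ is not tame. Then there are $s_0\in(s_1,s_2)$, a segment $\alpha:[-L,0]\to I^+(p)$ ending at $\sigma(s_0)$, and $a\in(f(s_1),L)$ such that:
\begin{enumerate}
\item the hinge formed by $\alpha|_{[-a,0]}$ and $\sigma|_{[s_0,s_0+b]}$ fails for all small $b>0$;
\item $\tau(\alpha(-L),\cdot)$ is upper semicontinuous at $\alpha(0)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We may shrink the interval, as this does not decrease $f(s_1)$. If $f$ is discontinuous, we can thus assume $f(s_1)<f(s_1+)$. We then choose $h_1$ strictly between these two values, and $h_2$ large. Otherwise we can assume that $f>0$ and that $f(s)^2-s^2$ lies strictly above its chord somewhere. We then take $h_1=f(s_1)$, and $h_2$ slightly larger than $f(s_2)$.

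In both cases $h_1>0$ and $h_2>h_1+s_2-s_1$. So there is a point $\bar p\ll(s_1,0)$ in $\R^{1,1}$, off the time axis, such that $h(s):=\bar\tau(\bar p,(s,0))$ satisfies $h(s_i)=h_i$. The function $h$ is smooth, increasing and strictly concave, and $h(s)^2-s^2$ is affine. By construction, $f\le h$ at $s_1$ and $s_2$, and $f>h$ somewhere.

Apply Theorem \ref{thm:exist} to the compact set $Z=\sigma([s_1,s_2])$, with the continuous weight $\sigma(s)\mapsto h(s)$ and $q=\sigma(s_2)$. We obtain a segment $\alpha:[-L,0]\to I^+(p)$ ending at some $\sigma(s_0)$ such that $L>h(s_0)$ and
\begin{equation}\label{eq:barrier}
\tau(\alpha(-L),\sigma(s))\le L-h(s_0)+h(s)\qquad\text{for all }s.
\end{equation}
Since $f(s_0)\ge L>h(s_0)$, the parameter $s_0$ is not an endpoint. For $s>s_0$, the set $I^-(\sigma(s))$ is a neighbourhood of $\alpha(0)$. Hence \eqref{eq:barrier} implies (ii).

Choose $a\in(h(s_0),L)$ and put $m=a-h(s_0)>0$. By \eqref{eq:barrier}, $\tau(\alpha(-a),\sigma(s))\le m+h(s)$ for $s$ near $s_0$, with equality at $s_0$. Comparing this with Lemma \ref{lem:hinge}(ii), we see that the angle $\theta$ of the hinge satisfies $\cosh\theta\ge h'(s_0)$. Furthermore,
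\[
h(s_0+b)^2=h(s_0)^2+b^2+2b\,h(s_0)h'(s_0),\qquad h(s_0+b)<h(s_0)+b\,h'(s_0).
\]
Therefore
\[
\tau(\alpha(-a),\sigma(s_0+b))^2\le(m+h(s_0+b))^2<a^2+b^2+2ab\,h'(s_0)\le a^2+b^2+2ab\cosh\theta,
\]
which proves (i).
\end{proof}

\begin{definition}[Bad pairs]
A pair of points $(u,v)$ is \emph{bad} if there is a segment $\sigma$ containing $v$ such that $\tau(u,\sigma(\cdot))$ is finite, but $(u,\sigma|_I)$ is not tame for any relative neighbourhood $I$ of the parameter of $v$. It is also called bad if the dual statement holds for a segment containing $u$.
\end{definition}

Since tameness is local, a pair $(u,\sigma)$ with finite time separations is tame unless some $(u,\sigma(s))$ is bad. Applying Lemma \ref{lem:A} or its dual on a short interval $I$, and using lower semicontinuity of $\tau$, we get the following.

\begin{Corollary}\label{cor:bad}
If $(u,v)$ is bad and $\eps>0$, there are points $u',v'$ within $d$-distance $\eps$ of $u,v$ such that $J(u',v')$ contains a failing hinge of length greater than $\tau(u,v)-\eps$. \qed
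\end{Corollary}

The next lemma is the cat's cradle of \cite{AKP,LS,BHNR}, arranged so that almost maximal segments suffice.

\begin{Lemma}[Failing hinges produce shorter bad pairs]\label{lem:cradle}
Let $\tau(p,q)<\infty$, and suppose that $J(p,q)$ contains a failing hinge of length $\Lambda$. Put
\[
P:=\{z\in J(p,q):\tau(p,z)+\tau(z,q)\ge\Lambda\}.
\]
Then there is a bad pair $(u,v)\in P\times P$ with $\tau(u,v)\le\tau(p,q)-\Lambda/4$.
\end{Lemma}
\begin{proof}
We may assume that $p$ and $q$ are the endpoints of the hinge. Suppose that there is no such pair. Choose $\mu$ strictly between $D:=\tau(p,q)$ and the model length of the hinge. Let $\mathcal H$ be the non-empty family of hinges in $J(p,q)$ of length at least $\Lambda$ and model length greater than $\mu$. All of them have length at most $D$. We reach a contradiction by showing that the length of any member of $\mathcal H$ can be increased within $\mathcal H$ by $\nu:=(\mu^2-D^2)/(8D)$.

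Let $(\alpha,\beta)\in\mathcal H$ have side lengths $a,b$, angle $\theta$ and model length $M$. By duality, assume $a\le b$, and put $t=b/2\ge\Lambda/4$. Every hinge in $J(p,q)$ of length at least $\Lambda$ lies in $P$. Also, for $u,v\in J(p,\beta(t))$ we have $\tau(u,v)\le\tau(p,\beta(t))\le D-t$. So no pair of points in $P\cap J(p,\beta(t))$ is bad. By Lemma \ref{lem:hinge}(i), the hinge $(\alpha,\beta|_{[0,t]})$ does not fail, that is,
\[
D\ge\tau(\alpha(-a),\beta(t))\ge A:=(a^2+t^2+2at\cosh\theta)^{1/2}.
\]
Now $A^2-(a+t)^2=\frac12(M^2-(a+b)^2)\ge\frac12(\mu^2-D^2)$, so $A\ge a+t+2\nu$.

Let $a'\in(a+t+\nu,A)$. By Corollary \ref{cor:exist}(i) there is a segment $\alpha'$ of length $a'$ from a point $u'\gg\alpha(-a)$ to $\beta(t)$. Together with $\beta|_{[t,b]}$ it forms a hinge in $J(p,q)$ of length $a'+t>a+b+\nu$. Denote its angle by $\theta'$ and its model length by $M'$. It remains to show that $M'>\mu$ for $a'$ close to $A$.

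Since $u'\in P\cap J(p,\beta(t))$, the pair $(u',\beta|_{[0,t]})$ is tame. Together with Lemma \ref{lem:hinge}(ii), this gives $\tau(u',\beta(t-s))^2\ge Q_{\theta'}(a',s)$ for as long as the left hand side is positive, and by continuity also at its first zero, if there is one. As $Q_{\theta'}(a',\cdot)$ decreases on $[0,t]$, we obtain in either case
\[
Q_{\theta'}(a',t)\le\tau(u',\beta(0))^2\le a^2.
\]
Hence $M'^2=2a'^2+2t^2-Q_{\theta'}(a',t)\ge2a'^2+2t^2-a^2$. As $a'\uparrow A$, the right hand side tends to $2A^2+2t^2-a^2=M^2>\mu^2$.
\end{proof}

\subsection{Proof of the globalisation theorem}

\begin{Proposition}[Finite pairs are tame]\label{prop:tame}
If $\tau(p,\cdot)$ is finite on a segment $\sigma$, then $(p,\sigma)$ is tame.
\end{Proposition}
\begin{proof}
Suppose not. We may assume that $\sigma$ has compact domain. Let $\alpha:[-L,0]\to X$ and $a$ be as in Lemma \ref{lem:A}, and put $o=\alpha(-L)$. The function $\tau(o,\cdot)$ is upper semicontinuous at $\alpha(t)$ for every $t\in(-L,0]$. For $t=0$ this is Lemma \ref{lem:A}(ii). For $t<0$ it follows from the inequality $\tau(o,z)\le L-\tau(z,\alpha(0))$, valid for $z$ near $\alpha(t)$.

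Call an interval $[s,t]\subset(-L,0]$, possibly with $s=t$, \emph{critical} if there are $p_n\to\alpha(s)$, $q_n\to\alpha(t)$ and failing hinges in $J(p_n,q_n)$ whose lengths satisfy $\liminf\Lambda_n\ge t-s$. By Lemma \ref{lem:A}(i), $[-a,0]$ is critical. An interval that $\alpha$ maps into a small set is not critical, by causal convexity and Lemma \ref{lem:hinge}(i). By nesting intervals, we therefore get a contradiction once we show that each critical interval $[s,t]$ contains a critical interval of length at most $\frac34(t-s)$.

For large $n$ we have $\Lambda_n\le\tau(p_n,q_n)\le\tau(o,q_n)-\tau(o,p_n)$. So both $\Lambda_n$ and $\tau(p_n,q_n)$ tend to $t-s$. Lemma \ref{lem:cradle} gives bad pairs $(u_n,v_n)$ in $J(p_n,q_n)$ with
\[
\limsup_n\tau(u_n,v_n)\le\tfrac34(t-s),
\]
such that $\tau(p_n,z_n)+\tau(z_n,q_n)\to t-s$ for both $z_n=u_n$ and $z_n=v_n$.

We claim that such a sequence $z_n$ subconverges to a point of $\alpha([s,t])$. Pass to a subsequence with $\tau(p_n,z_n)\to r-s$ and $\tau(z_n,q_n)\to t-r$, where $r\in[s,t]$. For $r'\in[-L,s)$ and large $n$,
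\[
\tau(\alpha(r'),p_n)+\tau(p_n,z_n)\le\tau(\alpha(r'),z_n)\le\tau(o,q_n)-(L+r')-\tau(z_n,q_n).
\]
By the two semicontinuity properties, $\tau(\alpha(r'),z_n)\to r-r'$. Any point $q\gg\alpha(t)$ satisfies $z_n\le q$ for large $n$. So the last part of Proposition \ref{prop:cont} gives $z_n\to\alpha(r)$, as claimed.

Thus we may assume $u_n\to\alpha(s')$ and $v_n\to\alpha(t')$ with $s',t'\in[s,t]$. Corollary \ref{cor:bad} yields $u_n'\to\alpha(s')$, $v_n'\to\alpha(t')$ and failing hinges in $J(u_n',v_n')$ of length greater than $\tau(u_n,v_n)-1/n$. In particular $u_n'\ll v_n'$. This forces $s'\le t'$, since otherwise also $v_n'\ll u_n'$ for large $n$. Finally,
\[
t'-s'\le\liminf_n\tau(u_n,v_n)\le\tfrac34(t-s).
\]
So $[s',t']$ is the desired critical interval.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:glob}]
On $I^+(p)\times I^-(q)$ we have $\tau\le\tau(p,q)$. Let $(x,y)$ be a point of this set and $\eps>0$. Proposition \ref{prop:tame}, applied to a short segment starting at $y$, gives $y^+\in I(y,q)$ with $\tau(x,y^+)<\tau(x,y)+\eps$. Its dual then gives $x^-\ll x$ with $\tau(x^-,y^+)<\tau(x,y)+\eps$. This bounds $\tau$ on the neighbourhood $I^+(x^-)\times I^-(y^+)$ of $(x,y)$. So $\tau$ is upper semicontinuous, and hence continuous.

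Now consider three points of $\sigma$ that are timelike related to $z$. If all of them lie in $I^+(z)$, or all in $I^-(z)$, the convexity inequality is part of tameness. By duality and a shift of the parameter, it remains to treat the case
\[
w=\sigma(-c)\ll x=\sigma(0)\ll z\ll y=\sigma(b).
\]
With $a=\tau(x,z)$ and $\theta=\tma_x(w,z)$, the inequality to be proven is $\tau(z,y)^2\ge Q_\theta(a,b)$.

Suppose first that there is a segment $\beta$ from $x=\beta(0)$ to $z$. By Proposition \ref{prop:tame} and \eqref{eq:mono}, together with their duals, $\tma_x(\sigma(-s),\beta(t))\le\theta$ for $0<s\le c$ and $0<t\le a$. Fix a small $s>0$. For small $t$, \eqref{eq:extra} gives $\tau(\beta(t),\sigma(s))^2\ge Q_\theta(t,s)$, and so $\tau(\beta(t),y)\ge b-t\cosh\theta-o(t)$. Since $(\beta,y)$ is tame, the inequality follows.

In general, the dual of Corollary \ref{cor:exist}(i) provides segments from $x$ to points $z_n\ll z$ with $\tau(x,z_n)\to a$. Let $\eta$ be a short segment starting at $z=\eta(0)$. As $(x,\eta)$ is tame, there is $K$ such that for all small $s>0$,
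\[
\limsup_n\tau(z_n,\eta(s))\le\tau(x,\eta(s))-a\le Ks.
\]
The dual of Corollary \ref{cor:trap}(ii) gives $z_n\to z$. The inequality holds for each $z_n$, and it passes to the limit by continuity of $\tau$.
\end{proof}

\section{Lines and the Busemann function}\label{sec:lines}

In this section we also assume that $X$ is connected and contains a complete timelike line $\gamma$. Finitely many points of $I(\gamma)$, and the segments between them, lie in a common diamond $I(\gamma(-t),\gamma(t))$. Since $\tau(\gamma(-t),\gamma(t))=2t<\infty$, Theorem \ref{thm:glob} applies to them. The next lemma plays the role of the stacking principle of \cite[Sec.\ 4.1]{BORS}.

\subsection{Busemann coordinates}

\begin{Lemma}[Busemann coordinates]\label{lem:buse}
There are functions $B:I(\gamma)\to\R$ and $R:I(\gamma)\to[0,\infty)$ such that, with $\bar x=(B(x),R(x))\in\R^{1,1}$,
\begin{equation}\label{eq:coord}
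\tau(x,\gamma(t))=\bar\tau(\bar x,(t,0)),\qquad\tau(\gamma(t),x)=\bar\tau((t,0),\bar x)\qquad\text{for all }t\in\R.
\end{equation}
The function $B$ is affine along every segment in $I(\gamma)$, and
\begin{equation}\label{eq:steep}
B(y)-B(x)\ge\tau(x,y)\qquad\text{for }x\le y.
\end{equation}
\end{Lemma}
\begin{proof}
For large $t$, the function $t-\tau(x,\gamma(t))$ is non-increasing, the function $\tau(\gamma(-t),x)-t$ is non-decreasing, and the second is at most the first. So they have finite limits $B^+$ and $B^-$ as $t\to\infty$, with $B^-\le B^+$.

The function $g(t)=|x\gamma(t)|^2-t^2$ is convex on the set $\{|x\gamma(t)|>0\}$, which has the form $(-\infty,t_-)\cup(t_+,\infty)$. Moreover, $g(t)/t\to-2B^\pm$ as $t\to\pm\infty$. So every chord of $g$ has slope at least $-2B^-$ and at most $-2B^+$. It follows that $B^+=B^-=:B(x)$, and that $|x\gamma(t)|^2=(t-B(x))^2-C$ on this set for a constant $C$. Since $|x\gamma(t)|$ decreases to $0$ as $t\downarrow t_+$ and as $t\uparrow t_-$, we get $C\ge0$ and $t_\pm=B(x)\pm\sqrt C$. This is \eqref{eq:coord} with $R(x)=\sqrt C$.

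Inequality \eqref{eq:steep} follows from the reverse triangle inequality for $x\le y\ll\gamma(t)$ as $t\to\infty$. Finally, let $\sigma$ be a compact segment in $I(\gamma)$. For large $|t|$, the function $s\mapsto(|\sigma(s)\gamma(t)|^2-s^2-t^2)/|t|$ is convex. It tends to $\mp2B(\sigma(s))$ as $t\to\pm\infty$, so $B\circ\sigma$ is affine.
\end{proof}

By \eqref{eq:coord}, $\gamma(t_0)\ll x$ implies $R(x)<B(x)-t_0$. Consequently:
\begin{equation}\label{eq:bound}
\parbox{0.84\textwidth}{If $B$ is bounded on a subset of $I(\gamma)\cap I^+(\gamma(t_0))$, then there is $T$ such that $\tau(\cdot,\gamma(T))\ge1$ on this subset.}
\end{equation}

\begin{Proposition}[No horizons]\label{prop:all}
$I(\gamma)=X$. In particular, $\tau$ is finite and continuous on $X\times X$.
\end{Proposition}
\begin{proof}
Let $\sigma$ be a segment starting in the open set $I(\gamma)$. It lies in $I^+(\gamma(t_0))$ for some $t_0$. Suppose that it leaves $I(\gamma)$, for the first time at the parameter $s_*$. For $s<s_*$, the function $B\circ\sigma$ is affine, hence bounded. By \eqref{eq:bound} there is $T$ with $\tau(\sigma(s),\gamma(T))\ge1$ for all $s<s_*$. Since $\tau$ is continuous on $I^+(\gamma(t_0))\times I^-(\gamma(T+1))$, we get $\sigma(s_*)\ll\gamma(T)$, a contradiction. Together with the dual argument, this shows that a segment meeting $I(\gamma)$ is contained in it.

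Now let $x$ lie in the closure of $I(\gamma)$, and choose $v\ll x\ll w$ in a small set. The diamond $I(v,w)$ contains a point of $I(\gamma)$, which is joined to $v$ and to $w$ by segments. So $v,w\in I(\gamma)$, and hence $x\in I(\gamma)$. Thus $I(\gamma)$ is open and closed.
\end{proof}

\subsection{Parallel lines}

Call a segment $\alpha$ \emph{vertical} if $B(\alpha(t))=t$ for all $t$. The line $\gamma$ is vertical. By \eqref{eq:steep} and the reverse triangle inequality, a concatenation of vertical segments is again a vertical segment.

\begin{Proposition}[Existence of vertical lines]\label{prop:vert}
Every $x\in X$ lies on a vertical complete timelike line.
\end{Proposition}
\begin{proof}
By duality and concatenation, it suffices to find a vertical segment of length $1$ starting at $x$.

For $a>0$ and large $n$, Lemma \ref{lem:inter} gives points $z_n(a)$ with $\tau(x,z_n(a))\ge a$ and $\tau(z_n(a),\gamma(n))\ge\tau(x,\gamma(n))-a-1/n$. As $B(z_n(a))\le n-\tau(z_n(a),\gamma(n))$, it follows with \eqref{eq:steep} that
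\[
\tau(x,z_n(a))\to a,\qquad B(z_n(a))\to B(x)+a.
\]
Dually, there are points $w_n(a)$ with $\tau(w_n(a),x)\to a$ and $B(w_n(a))\to B(x)-a$. By \eqref{eq:steep}, $E(w_n(a),x,z_k(a'))\to0$ as $n,k\to\infty$, for any $a,a'>0$.

Next, any sequence $y_n\ge x$ with $B(y_n)\to B(x)$ converges to $x$. Indeed, if $\eta$ is a segment ending at $\eta(0)=x$, then $\limsup_n\tau(\eta(-c),y_n)\le B(x)-B(\eta(-c))$. The right hand side is linear in $c$, so Corollary \ref{cor:trap}(ii) applies. The dual statement holds as well. Given a small set $U\ni x$, there is therefore $a_0>0$ such that $U$ contains all $y\in J^+(x)\cup J^-(x)$ with $|B(y)-B(x)|<3a_0$.

We can now apply the dual of Corollary \ref{cor:trap}(iii) to the points $z_k(a_0)$ and the sequences $w_n(a)$ with $a\in(a_0,2a_0)$. It gives $w\in U$ with $\tau(w,x)=a_0$, and $a_j\downarrow a_0$ such that $w_n(a_j)\ll w$ for large $n$. Hence $B(w)\ge B(x)-a_0$, and equality holds by \eqref{eq:steep}. So a segment from $w$ to $x$ is vertical after a shift of the parameter.

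Finally, $\tau(x,z_n(1))\to1$ and, by \eqref{eq:steep}, $\tau(w,z_n(1))\to a_0+1$. By \eqref{eq:bound}, the points $z_n(1)$ lie in the past of a common point. Proposition \ref{prop:cont} thus extends the segment from $w$ to $x$ by length $1$. The extension is vertical because $B$ is affine along it.
\end{proof}

\begin{Proposition}[Vertical lines are parallel]\label{prop:par}
For any two vertical complete timelike lines $\alpha,\beta$ there is a number $d_S(\alpha,\beta)\ge0$ such that, for all $s,t\in\R$,
\begin{equation}\label{eq:par}
\begin{aligned}
\tau(\alpha(s),\beta(t))&=\bar\tau\big((s,d_S(\alpha,\beta)),(t,0)\big),\\
\tau(\beta(t),\alpha(s))&=\bar\tau\big((t,0),(s,d_S(\alpha,\beta))\big).
\end{aligned}
\end{equation}
\end{Proposition}
\begin{proof}
Lemma \ref{lem:buse} and Proposition \ref{prop:all} apply to $\beta$ in place of $\gamma$ and give coordinates $B_\beta,R_\beta$ on $X$. By \eqref{eq:steep},
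\[
B_\beta(x)=\lim_{t\to\infty}\big(t-\tau(x,\beta(t))\big)\ge B(x)\ge\lim_{t\to\infty}\big(\tau(\beta(-t),x)-t\big)=B_\beta(x).
\]
So $B_\beta(\alpha(s))=s$. For $s$ in a compact interval and large $t$, the function
\[
s\mapsto\tau(\alpha(s),\beta(t))^2-s^2=t^2-2ts-R_\beta(\alpha(s))^2
\]
is convex. Thus $(R_\beta\circ\alpha)^2$ is concave and non-negative on $\R$, hence constant. Now \eqref{eq:par} is \eqref{eq:coord} for $\beta$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (a). Let $S$ be the set of vertical complete timelike lines, and define $\Phi:\R\times S\to X$ by $\Phi(t,\alpha)=\alpha(t)$. Note that $\gamma\in S$.

\emph{The splitting map.} By \eqref{eq:par}, $d_S$ is symmetric, $d_S(\alpha,\alpha)=0$, and $\alpha(s)\ll\beta(t)$ if and only if $t-s>d_S(\alpha,\beta)$. So transitivity of $\ll$ gives the triangle inequality. If $d_S(\alpha,\beta)=0$, then $\alpha(t)\in I(\beta(t-\eps),\beta(t+\eps))$ for all $\eps>0$, so $\alpha=\beta$ by strong causality. Thus $(S,d_S)$ is a metric space, and $\Phi$ is $\tau$-preserving.

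The map $\Phi$ is surjective by Proposition \ref{prop:vert}. If $\alpha(s)=\beta(t)$, then applying $B$ gives $s=t$, and $\alpha(t)\ll\beta(t+\eps)$ for all $\eps>0$ gives $d_S(\alpha,\beta)=0$. So $\Phi$ is bijective. It maps timelike diamonds onto timelike diamonds, and both spaces are strongly causal. Hence it is a homeomorphism. From now on we identify $X$ with $\R\times S$ through $\Phi$, so that $B$ is the time coordinate.

\emph{$S$ is complete.} Let $\xi_n$, $n\ge1$, satisfy $d_S(\xi_n,\xi_{n+1})<2^{-n-1}$. The points $(-2^{-n},\xi_n)$ form a $\ll$-increasing sequence in the diamond $I((-1,\xi_1),(1,\xi_1))$. By Corollary \ref{cor:exist}(ii), a subsequence converges. So every Cauchy sequence in $S$ converges.

\emph{$S$ is a length space, and the causal relation.} If $(s,\xi)\le(t,\zeta)$ in $X$, then $(s,\xi)\ll(t+\eps,\zeta)$ for all $\eps>0$, so $d_S(\xi,\zeta)\le t-s$. Applying this along a causal curve shows that $\xi$ and $\zeta$ are joined by a curve of length at most $t-s$. In particular, there is such a curve whenever $t-s>d_S(\xi,\zeta)$, so $S$ is a length space.

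Conversely, a curve of length at most $t-s$ from $\xi$ to $\zeta$ has a $1$-Lipschitz parametrisation $c:[s,t]\to S$. Let $u<u'$ be close. Then $(u,c(u))$ and $(u',c(u'))$ lie in a causally convex open subset of a neighbourhood as in (L3). Since $(u,c(u))\ll(u'+\eps,c(u'))$ for all $\eps>0$, (L1) and (L3) give $(u,c(u))\le(u',c(u'))$. By transitivity, $(s,\xi)\le(t,\zeta)$.

\emph{$S$ has curvature $\ge0$.} Along a segment $s\mapsto(B(s),c(s))$, the function $B$ is affine with some slope $\lambda\ge1$. Hence $d_S(c(s),c(s'))=\sqrt{\lambda^2-1}\,|s-s'|$. If $\xi,\zeta$ are close enough to a given point of $S$, then for a suitable $\eps>0$ the points $(-\eps,\xi)\ll(\eps,\zeta)$ lie in a small set. So $\xi$ and $\zeta$ are joined by a shortest path.

Now let $c$ be any unit speed shortest path in $S$ and $o\in S$. Then $\sigma(s)=(\sqrt2s,c(s))$ is a segment. For large $T$, Proposition \ref{prop:tame} shows that
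\[
\tau((-T,o),\sigma(s))^2-s^2=T^2+2\sqrt2\,Ts+s^2-d_S(o,c(s))^2
\]
is convex in $s$. So $d_S(o,c(s))^2-s^2$ is concave, which is the comparison condition for Alexandrov curvature $\ge0$ (see \cite[Ch.\ 4]{BBI}). This proves (b).

\emph{The (TC) property.} In a strongly causal Lorentzian length space, geodesics are locally $\tau$-maximising \cite[Lem.\ 4.3]{GKS}. So along a timelike geodesic, $B$ is a locally affine, hence affine, function of the $\tau$-arclength. If the length is finite, then $B$ is bounded and monotone along the geodesic. Its increments dominate the $d_S$-distances, and $S$ is complete. So the geodesic has endpoints.

Finally, assume (b). Then $X$ is strongly causal because $\R\times S$ is. Along a $\ll$-monotone sequence or a segment, the time coordinate is again monotone and its increments dominate the $d_S$-distances. As $S$ is complete, limits exist as soon as the time coordinate is bounded. It is bounded near any point and on any causal diamond, so (a) holds.
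\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
In both cases $X$ is locally compact, and (a) holds by Lemma \ref{lem:suff}. Theorem \ref{thm:main} gives a splitting in which $S$ is a locally compact, complete length space. By the Hopf--Rinow--Cohn-Vossen theorem \cite[Sec.\ 2.5]{BBI}, $S$ is proper and strictly intrinsic. The description of $\le$ in Theorem \ref{thm:main} then says that $\Phi$ is $\le$-preserving. Causal diamonds in $\R\times S$, and so in $X$, are compact by \cite[Prop.\ 3.7]{BORS}. In a strongly causal Lorentzian length space, the causal curves in a compact set have bounded $d$-length \cite[Thm.\ 3.26]{KS}. Hence $X$ is globally hyperbolic.
\end{proof}

\section{Applications and Outlook}\label{sec:outlook}

A strongly causal spacetime with a locally Lipschitz metric is a Lorentzian length space \cite[Thm.\ 5.12]{KS}. Corollary \ref{cor:main} therefore has the following consequence. In \cite[Sec.\ 6]{BORS}, the corresponding statement required a globally hyperbolic $C^1$-metric, a global curvature bound, and extendibility of maximisers as local maximisers.

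\begin{Corollary}[Lipschitz spacetimes]
Let $(M,g)$ be a connected, strongly causal spacetime with locally Lipschitz metric. Suppose that the induced Lorentzian length space has non-negative timelike curvature and contains a complete timelike line. If it is globally hyperbolic or has the (TC) property, then the conclusion of Theorem \ref{thm:BORS} holds for it.
\end{Corollary}

\begin{remark}[On the hypotheses]
Neither completeness condition can be omitted from Theorem \ref{thm:main}(a).
\begin{enumerate}
\item The spacetime $\R^{1,1}\setminus(\{0\}\times[1,\infty))$ is flat, strongly causal and locally compact, and it contains the time axis. It is not boundedly timelike complete. It is not a product either, since no complete timelike line passes through $(1,3)$.
\item If $H$ is an inner product space, then $\R\times H$ is strongly causal, has non-negative timelike curvature and has the (TC) property. It is locally chronologically complete if and only if $H$ is complete. For an infinite dimensional Hilbert space $H$, it satisfies (a) without being locally compact or globally hyperbolic.
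\end{enumerate}
\end{remark}

The incomplete spaces in the second example are still products. We do not know whether a splitting with a possibly incomplete factor persists in general when local chronological completeness is dropped. It would also be natural to extend Theorem \ref{thm:glob} to non-zero curvature bounds. Finally, our arguments depend on triangle comparison throughout, and they do not address the splitting problem under synthetic timelike Ricci curvature bounds.

\end{document}
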